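\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tg}{\tilde g}
\newcommand{\n}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[A short proof of the invariance principle]
{A Short Proof of the Invariance Principle for Scalar Fields
in Kolmogorov-type Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fannjiang's theorem that a passive scalar in a
time-correlated velocity field with a power-law spectrum converges, on
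small scales, to the Kraichnan model. Convergence comes from one
integration by parts formula, used twice. Uniqueness of the limit comes
from an ordinary differential equation. The proof needs no relation
between the viscous cutoff, the molecular diffusivity and the correlation
time.
\end{abstract}

\maketitle

\section{Introduction}

Richardson \cite{Ri} predicted that the mean square distance between two
tracers in a turbulent flow grows like $t^3$ while that distance stays in
the inertial range. Fannjiang \cite{F1} related a family of such laws to
an invariance principle: on small scales, a scalar carried by a
time-correlated relative velocity behaves like a scalar in Kraichnan's
white-noise model \cite{Kr}. This paper gives a simpler proof of that
principle and removes its restrictions on the viscous cutoff.

We first describe the model of \cite{F1}, in rescaled variables. Let
$d\ge2$, $1<\alpha<2$ and $\beta,a,E_0>0$. Put
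\[
e_x(k)=e^{ik\cdot x}-1,\qquad \lambda(k)=a|k|^{2\beta},\qquad
\mu(dk)=E_0\Big(\II-\frac{k\otimes k}{|k|^2}\Big)|k|^{2-d-2\alpha}\,dk,
\]
and let $\mu_{K,L}$ be the restriction of $\mu$ to the shell
$L^{-1}<|k|<K$. The relative velocity is a real, centered,
time-stationary field
\[
V(t,x)=\int e_x(k)\,\hat V(t,dk),
\]
where $\hat V(t,\cdot)$ has uncorrelated increments with covariance
measure $\mu_{K,L}$. It is divergence free and smooth in $x$. Let $\cS_t$
be the closed linear span, in mean square, of the components of $V(t,x)$,
$x\in\IR^d$. Write $\IE_s$ for conditioning on the history of $V$ up to
time $s$. The standing assumptions are the following, for $s\le t$ and
$\xi,\xi'\in\cS_t$.
\begin{itemize}
\item[(A1)] $\IE_sV(t,x)=\int e_x(k)e^{-(t-s)\lambda(k)}\hat V(s,dk)$.
\item[(A2)] The conditional covariance
$\IE_s[\xi\xi']-\IE_s\xi\,\IE_s\xi'$ is nonrandom.
\item[(A3)] $\IE\xi^4\le C(\IE\xi^2)^2$, with $C$ independent of $K$ and
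$L$.
\end{itemize}
The functions $e_x$ span a dense subspace of $L^2$ of the shell, since a
function orthogonal to all of them has a constant Fourier transform.
Hence $\cS_t$ contains the values of the derivatives and Fourier
multipliers of $V(t,\cdot)$, and (A1) extends to them. The field is
continuous in mean square, so we may take the filtration complete and
right continuous.

Conditions (A1) and (A3) are the conditional mean formula and the fourth
order scale invariance postulated in the introduction of \cite{F1}.
Condition (A2) is not listed there. It enters in \cite[Section 4.2]{F1}
as the formula for $\IE^\ep_t[V^\ep_s\otimes\tilde V^\ep_s]$, and the
theorem is false if it is simply omitted (Remark~\ref{rmk2}). The field
need not be Gaussian or Markovian.

Suppose that
\[
\gamma=\alpha+2\beta-2>0 .
\]
In \cite{F1} the scalar is observed on a length scale $\ep_0\to0$ and on
the time scale $\ep_0^{2q}$, $q=2-\alpha-\beta$. With $\ep=\ep_0^\gamma$
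its equation is
\begin{equation}\label{ad}
\frac{\partial T^\ep}{\partial t}=v_t\cdot\n T^\ep+\frac{\tk}{2}\Delta T^\ep,
\qquad v_t(x)=\frac1\ep V\Big(\frac t{\ep^2},x\Big),\qquad T^\ep_0=T_0 .
\end{equation}

The proofs of the limit theorem for \eqref{ad} known to us are those of
\cite{F1} and of its Gaussian companion \cite{F2}. They use the perturbed
test function method \cite{PSV,Ku}, adding three correctors to a
nonlinear function of $\lan T^\ep_t,\theta\ran$. The remainders contain
up to three derivatives of the integrated velocity, which leads to five
regimes for $(\alpha,\beta,K,\tk)$. Uniqueness is deduced from the
essential self-adjointness of the degenerate $n$-point operators, for
every $n$. Perturbed test functions are also the main tool in the recent
papers \cite{DHM}, on white-noise limits with spatially regular
advection, and \cite{LP}, on rough Ornstein--Uhlenbeck flows with fixed
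correlation times.

Here we work only with expressions linear in $T^\ep$. The energy
inequality and a splitting of frequencies remove the higher derivatives,
and only the two-point function is needed for uniqueness. Several ideas
are borrowed. The martingale decomposition is Gordin's \cite{Go}, and our
first corrector is the field $\tilde V$ of \cite{F1}. Obtaining a
Wong--Zakai correction by integration by parts is the approach of Kurtz
and Protter \cite{KP}; see \cite{Ga} for Hilbert spaces. Bounding a
supremum by a sum over time blocks is standard (cf.\ \cite{DHM}). Galeati
and Luo \cite{GL} proved pathwise uniqueness for homogeneous noise from
the closed equation for second moments, in Fourier variables. The
reduction of the two-point problem to a radial one appears in
\cite{LR,DGP}. Apart from basic martingale calculus and the classical
bounds \eqref{apriori}, the proof quotes only Aldous's tightness
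criterion and the martingale representation theorem.

Section~2 states the results. Section~3 contains the integration by parts
formula and the uniqueness proof. Theorem~\ref{thm1} is proved in
Section~4, with tightness in Section~4.1 and the identification of the
limit in Section~4.2. Section~5 treats a growing integral scale.

\section{Main Theorems and Interpretation}

Let $\nu$ be the restriction of $\lambda^{-1}\mu$ to $|k|>L^{-1}$. We
allow $L=\infty$ here when $\alpha+\beta<2$. Define
\[
\Gamma(x,y)=\int e_x\overline{e_y}\,d\nu,\qquad
D(x)=\Gamma(x,x)=2\int(1-\cos k\cdot x)\,\nu(dk),
\]
and $\cL=\frac{\kappa_0}{2}\Delta+D(x):\n^2$. Since $\alpha>1$ and
$\gamma>0$, we have $\alpha+\beta>3/2$, and therefore
\begin{equation}\label{nu}
\int\min(|k|,|k|^2)\operatorname{tr}\nu(dk)<\infty .
\end{equation}
Thus $D$ is $C^1$ and $|D(x)|\le C(1+|x|)^2$. Its columns are divergence
free, so $\cL$ is symmetric. An orthonormal basis $(\sigma_n)$ of the
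reproducing kernel space of $2\Gamma$ gives
$2\Gamma(x,y)=\sum_n\sigma_n(x)\otimes\sigma_n(y)$. The Kraichnan model
for pair dispersion is the It\^o equation
\begin{equation}\label{kr}
dT_t=\cL T_t\,dt+\sum_n\sigma_n\cdot\n T_t\,db^n_t ,
\end{equation}
with independent Brownian motions $b^n$. In the notation of \cite{F1},
$\Gamma=a^{-1}\bar\Gamma^{(1)}$. As there, \eqref{kr} is understood as a
martingale problem, recalled in Section~3.

Given $T_0\in L^\infty(\IR^d)\cap L^2(\IR^d)$, let
\[
\cX=\{u:\ \|u\|_\infty\le\|T_0\|_\infty,\ \|u\|_2\le\|T_0\|_2\}.
\]
On $\cX$ the weak* topology of $L^\infty$ and the weak topology of $L^2$
coincide, and they make $\cX$ compact and metrizable.

\begin{theorem}\label{thm1}
Suppose $\alpha+2\beta>2$ and $T_0\in L^\infty(\IR^d)\cap L^2(\IR^d)$.
Fix $L<\infty$. As $\ep\to0$, let $K\to\infty$ and
$0\le\tk\to\kappa_0<\infty$, at arbitrary rates. Then $T^\ep$ converges
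in distribution in $C([0,\infty);\cX)$, and hence in
$D([0,\infty);L^\infty_{w^*}\cap L^2_w)$, to the solution of the
Kraichnan model \eqref{kr}, which is unique in law.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose also that $\alpha+\beta<2$. Instead of fixing $L$, let
$L\to\infty$ with $\ep L^{2(\alpha+2\beta-2)}\to0$. Then the same
convergence holds, and the limit is the Kraichnan model with $L=\infty$.
\end{theorem}

\begin{remark}\label{rmk1}
Theorem~\ref{thm1} contains \cite[Theorem 1]{F1}. It needs neither the
alternatives (i)--(v) of that theorem nor the pathwise bound of
\cite[Remark 1]{F1}, and it allows $\tk=0$. The paper \cite{F1} uses one
letter for $\ep_0$ and $\ep$, and carries out its proofs for \eqref{ad}.
The distinction does not affect Theorem~\ref{thm1}. Theorem~\ref{thm2}
contains \cite[Theorem 2]{F1} with the condition on $L$ read in terms of
$\ep$, as in the proof given there.
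\end{remark}

\begin{remark}\label{rmk2}
To see that (A2) cannot be omitted, multiply the Gaussian field by an
independent, time-independent factor equal to $0$ or $\sqrt2$ with equal
probabilities. The spectrum, (A1), (A3) and the pathwise bounds of
\cite{F1} are preserved. But $T^\ep$ now solves the heat equation with
probability at least $1/2$, and so does any limit. In contrast, for the
solution of \eqref{kr}, $\lan T_t,\theta\ran$ has almost surely nonzero
quadratic variation as soon as some
$\lan T_0,\sigma_n\cdot\n\theta\ran\ne0$.
\end{remark}

\section{Formulation}

As in \cite{F1}, $T^\ep$ is the average of $T_0$ along the backward
stochastic flow of \eqref{ad}. We use only that it is an adapted, weakly
continuous weak solution with
\begin{equation}\label{apriori}
\|T^\ep_t\|_\infty\le\|T_0\|_\infty,\qquad
\|T^\ep_t\|_2^2+\tk\int_0^t\|\n T^\ep_s\|_2^2\,ds\le\|T_0\|_2^2 .
\end{equation}
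These are the maximum principle and the energy inequality. They are
classical for a compactly supported divergence-free field that agrees
with $v$ on a large ball, and they persist as the ball grows, by lower
semicontinuity. Terms containing $\n T^\ep$ are absent when $\tk=0$.

From now on $\IE_t$ denotes conditioning on the history of $v$ up to time
$t$, and $\ep\le1$. Fix $t_0<\infty$, $\theta\in C_c^\infty(\IR^d)$ and
an open ball $O$ containing the support of $\theta$. In estimates for
\eqref{ad}, constants $C$ may depend on these and on $T_0$, but not on
$\ep$, $K$ or $L$. For a process $g$ put
\[
\|g\|_{p,j}=\sup_{t\ge0}\big(\IE\|g_t\|_{H^j(O)}^p\big)^{1/p},\qquad j=0,1.
\]
Let $H=H^1_0(O)$. Equation \eqref{ad} says that $T^\ep$ is absolutely
continuous in the dual space $H^*$, with
\begin{equation}\label{weak}
\lan\dot T^\ep_t,\phi\ran=-\lan T^\ep_t,v_t\cdot\n\phi\ran
-\frac\tk2\lan\n T^\ep_t,\n\phi\ran,\qquad\phi\in H .
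\end{equation}
Because $1<\alpha<2$, $\IE|V(t,x)|^2$ is bounded on $O$ uniformly in $K$
and $L$. So \eqref{apriori} gives
\begin{equation}\label{dot}
\IE\int_0^{t_0}\|\dot T^\ep_t\|_{H^*}^2\,dt\le C\ep^{-2}.
\end{equation}

\begin{prop}\label{ibp}
Let $g$ be a progressively measurable $H$-valued process with
$\|g\|_{2,1}<\infty$ and
$\int_0^\infty\sup_t(\IE\|\IE_tg_{t+r}\|_H^2)^{1/2}dr<\infty$. Put
\[
\tg_t=\int_t^\infty\IE_tg_s\,ds,\qquad M_t=\tg_t-\tg_0+\int_0^tg_s\,ds .
\]
Then $M$ is a square-integrable martingale in $H$. With the right
continuous versions of $M$ and $\tg$,
\begin{equation}\label{parts}
\int_0^t\lan T^\ep_s,g_s\ran\,ds=\int_0^t\lan T^\ep_s,dM_s\ran
-\lan T^\ep_s,\tg_s\ran\Big|_0^t+\int_0^t\lan\dot T^\ep_s,\tg_s\ran\,ds .
\end{equation}
Moreover, with $B_p=\|\tg\|_{p,0}+\ep^2\|g\|_{p,0}$ and $p=2,4$,
\begin{equation}\label{max}
\IE\sup_{t\le t_0}\|\tg_t\|_2^p\le C\ep^{-2}B_p^p,\qquad
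\IE\sup_{t\le t_0}\Big|\int_0^t\lan T^\ep_s,dM_s\ran\Big|^2\le C\ep^{-2}B_2^2 .
\end{equation}
\end{prop}

\begin{proof}
For $s\le t$ we have $\IE_s\tg_t=\tg_s-\IE_s\int_s^tg_r\,dr$, so $M$ is a
martingale. Along a partition $(s_i)$ of $[0,t]$,
\[
\lan T^\ep_s,\tg_s\ran\Big|_0^t
=\sum_i\lan T^\ep_{s_i},\tg_{s_{i+1}}-\tg_{s_i}\ran
+\sum_i\lan T^\ep_{s_{i+1}}-T^\ep_{s_i},\tg_{s_{i+1}}\ran .
\]
The process $T^\ep$ is bounded and absolutely continuous in $H^*$, and
the paths of $\tg$ are locally bounded and right continuous in $H$.
Letting the mesh tend to zero gives \eqref{parts}. The stochastic
integral is the mean square limit of its left Riemann sums, so its second
moment is at most $\|T_0\|_2^2\,\IE\|M_t\|_2^2$.

Cover $[0,t_0]$ by at most $C\ep^{-2}$ consecutive intervals
$I=[s,s+\ep^2]$. The increment of $M$ over $I$ has norm at most $2B_p$ in
$L^p(\IP;L^2)$. On $I$ we have $\tg_t=\tg_s+M_t-M_s-\int_s^tg_r\,dr$, so
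Doob's inequality gives $\IE\sup_I\|\tg_t\|_2^p\le CB_p^p$. Summing over
the intervals proves the first bound in \eqref{max}. The increments of
$M$ are orthogonal, so $\IE\|M_{t_0}\|_2^2\le C\ep^{-2}B_2^2$. Doob's
inequality now gives the second bound.
\end{proof}

We turn to the limit equation. For a path $u$ and a function $\phi$ set
\begin{align*}
Y^\theta_t(u)&=\lan u_t-u_0,\theta\ran-\int_0^t\lan u_s,\cL\theta\ran\,ds,\\
Q_\theta(\phi)&=2\iint\phi(x)\phi(y)\,\n\theta(x)\cdot\Gamma(x,y)\n\theta(y)\,dx\,dy .
\end{align*}
A continuous $\cX$-valued process $T$ starting at $T_0$ \emph{solves the
martingale problem} for \eqref{kr} if, for every $\theta\in C_c^\infty$,
$Y^\theta(T)$ is a martingale in the filtration of $T$, with quadratic
variation $\int_0^tQ_\theta(T_s)\,ds$. By It\^o's formula this is the
formulation of \cite{F1}. The corresponding weak form of \eqref{kr} is
\begin{equation}\label{spde}
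Y^\theta_t(u)=-\sum_n\int_0^t\lan u_s,\sigma_n\cdot\n\theta\ran\,db^n_s,
\qquad\theta\in C_c^\infty(\IR^d).
\end{equation}

Let $A(z)=\kappa_0\II+D(z)$. By isotropy,
$A(z)z=A_\parallel(|z|)z$, where
\[
A_\parallel(r)=\kappa_0+2\int(1-\cos rk_1)\,\nu_{11}(dk)
\]
is $C^1$, and positive for $r>0$.

\begin{prop}\label{radial}
Let $u$ be an adapted, weakly continuous solution of \eqref{spde}, with
$u_0$ nonrandom and $\|u_t\|_2$ bounded by a constant. Let $F(r)$ and
$F_0(r)$ be the averages over the sphere $|z|=r$ of
\[
f(z)=\int_0^\infty e^{-t}\,\IE\lan u_t(\cdot+z),u_t\ran\,dt
\qquad\text{and}\qquad f_0(z)=\lan u_0(\cdot+z),u_0\ran .
\]
Then $F$ is continuous on $[0,\infty)$, $|F|\le F(0)$, and
\begin{equation}\label{ode}
r^{d-1}A_\parallel(r)F'(r)=\int_0^rs^{d-1}\big(F(s)-F_0(s)\big)\,ds,\qquad r>0 .
\end{equation}
\end{prop}

\begin{proof}
The first two assertions follow from the continuity of translations in
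$L^2$ and the Cauchy--Schwarz inequality. Let
$\cL_2=\cL_x+\cL_y+2\Gamma(x,y):\n_x\n_y$. It\^o's product rule gives
\begin{equation}\label{two}
\int_0^\infty e^{-t}\,\IE\lan u_t\otimes u_t,\Phi-\cL_2\Phi\ran\,dt
=\lan u_0\otimes u_0,\Phi\ran
\end{equation}
for $\Phi=\theta_1\otimes\theta_2$, and by density for all
$\Phi\in C_c^\infty(\IR^{2d})$. Take $\Phi=\psi(x-y)\chi_R(y)$, where
$\psi,\chi\in C_c^\infty$, $\chi=1$ near $0$ and $\chi_R=\chi(\cdot/R)$.
Since $2\Gamma(x,y)=D(x)+D(y)-D(x-y)$,
\[
\cL_2\Phi=\chi_R\,(A:\n^2\psi)(x-y)
+\n\psi\cdot\big[2\Gamma(x,y)-2D(y)-\kappa_0\II\big]\n\chi_R+\psi\,\cL\chi_R .
\]
On the strip $x-y\in\operatorname{supp}\psi$, the Cauchy--Schwarz
inequality gives
\[
|\Gamma(x,y)-D(y)|=\Big|\int(e_x-e_y)\overline{e_y}\,d\nu\Big|\le C(1+|y|).
\]
Hence the last two terms of $\cL_2\Phi$ are bounded uniformly in $R\ge1$.
They vanish off the strip and tend to zero pointwise as $R\to\infty$. The
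integral of $|u_t\otimes u_t|$ over the strip is at most $C\|u_t\|_2^2$.
Dominated convergence in \eqref{two} therefore gives
\[
\int(f-f_0)\psi\,dz=\int f\,A:\n^2\psi\,dz=\int f\,\n\cdot(A\n\psi)\,dz .
\]
For radial $\psi$ this says that
$(r^{d-1}A_\parallel F')'=r^{d-1}(F-F_0)$ on $(0,\infty)$, weakly and
hence classically. So \eqref{ode} holds up to an additive constant. If
that constant were nonzero, then near $r=0$ the derivative $F'$ would
have a fixed sign and satisfy $|F'|\ge cr^{1-d}$. This is impossible,
because $F$ is bounded and $d\ge2$.
\end{proof}

\begin{prop}\label{unique}
Any two solutions of the martingale problem have the same law.
\end{prop}

\begin{proof}
Apply Proposition~\ref{radial} to the difference $u$ of two $\cX$-valued
solutions of \eqref{spde} with the same noise and the same initial value.
Then $F_0=0$. If $F(0)>0$, then \eqref{ode} makes $F$ strictly increasing
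near $0$, contradicting $F\le F(0)$. So $F(0)=0$ and $u=0$. This is
pathwise uniqueness.

The rest is the Yamada--Watanabe argument \cite{YW}, which is short for a
linear equation. We use the representation theorem
\cite[Theorem 8.2]{DZ}: a continuous square-integrable martingale in a
separable Hilbert space, starting at $0$, with quadratic variation
$\int_0^t\Sigma_s\Sigma_s^*\,ds$ for a predictable Hilbert--Schmidt
$\Sigma$, equals $\int_0^t\Sigma_s\,db_s$ for a cylindrical Wiener
process $b$ on an extension of the filtered space. Let $T$ solve the
martingale problem. Apply the theorem in $\ell^2$ to
$(c_iY^{\theta_i}(T))_i$, with $(\theta_i)$ dense in $C_c^\infty$,
sufficiently small weights $c_i>0$, and
$(\Sigma_s)_{in}=-c_i\lan T_s,\sigma_n\cdot\n\theta_i\ran$. It follows
that $T$ solves \eqref{spde}.

Future increments of $b$ are independent of the past. Hence
$\IE[T_t\,|\,b]$ is adapted, and conditioning on $b$ commutes with the
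integrals in \eqref{spde}, as one checks on step integrands. So
$\IE[T\,|\,b]$ is another continuous $\cX$-valued solution. By pathwise
uniqueness, $T=\Psi(b)$ for a measurable nonanticipating map $\Psi$. If
$T'=\Psi'(b')$ is a second solution of the martingale problem, then
$\Psi'(b)$ solves \eqref{spde} with the noise $b$. Thus $\Psi'(b)=T$, and
$T'$ has the law of $T$.
\end{proof}

\begin{remark}\label{rmk3}
Although it is not needed below, \eqref{ode} also shows that \eqref{kr}
dissipates energy when $\alpha+\beta<2$, even if $\kappa_0=0$. This is a
known phenomenon \cite{LR,DGP}. By scaling,
$A_\parallel(r)\ge cr^{2(\alpha+\beta-1)}$ near $0$, so $r/A_\parallel(r)$
is integrable there. If $\IE\|T_t\|_2^2$ were constant, then
$F_0\le F(0)$, and $h=F(0)-F$ would satisfy
$h'(r)\le rA_\parallel(r)^{-1}\max_{[0,r]}h$. Gronwall's lemma would give
$h=0$. Since $F(\infty)=0$, this forces $T_0=0$. The strong $L^2$
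convergence asserted in \cite[Corollary 2 and Theorem 3]{F1} rests on
conservation of energy in the limit, and we do not claim it.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}

Put
\[
\Lambda=(1+L)^\gamma,\qquad
\Gamma^\ep(x,y)=\int e_x\overline{e_y}\,\lambda^{-1}d\mu_{K,L},
\]
and define $\cL^\ep,Q^\ep_\theta$ like $\cL,Q_\theta$, with
$\tk,\Gamma^\ep$ in place of $\kappa_0,\Gamma$. The only facts about $K$
and $L$ that we shall use are
\begin{equation}\label{use}
\ep\Lambda^2\to0,\qquad\Gamma^\ep\to\Gamma\quad\text{locally uniformly}.
\end{equation}
Both are clear when $L$ is fixed and $K\to\infty$.

\subsection{Tightness}

For a real radial function $m$, bounded on the shell, put
\[
V^m_t(x)=\int m(k)e_x(k)\,\hat V\Big(\frac t{\ep^2},dk\Big),\qquad
|m|_j^2=\int_{1/L}^Km(\rho)^2(1+\rho)^{2j-2}\rho^{3-2\alpha}\,d\rho .
\]
Thus $v=\ep^{-1}V^1$, and (A1) reads
$\IE_tV^m_{t+\ep^2r}=V_t^{e^{-r\lambda}m}$. For $x\in O$ and
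$0\le i\le j\le2$ we have $|\n_x^ie_x(k)|\le C|k|(1+|k|)^{j-1}$. So, by
(A3),
\begin{equation}\label{lin}
\big(\IE|\n^iV^m_t(x)|^4\big)^{1/4}\le C|m|_j .
\end{equation}
We need four elementary bounds. For $N\ge1$, with $C$ independent of $N$,
\begin{equation}\label{four}
|1|_0\le C,\quad|\lambda^{-1}|_1\le C\Lambda,\quad
|\lambda^{-1}\mathbf 1_{\rho>N}|_1\le CN^{-\gamma},\quad
\int_0^\infty|e^{-r\lambda}|_1\,dr\le C\Lambda .
\end{equation}
The first holds because $1<\alpha<2$. The next two hold because
$\lambda^{-2}\rho^{3-2\alpha}=a^{-2}\rho^{-1-2\gamma}$. The last follows
by integrating
\[
|e^{-r\lambda}|_1\le e^{-arL^{-2\beta}/2}
\Big(\int_0^\infty e^{-ar\rho^{2\beta}}\rho^{3-2\alpha}d\rho\Big)^{1/2}
=Ce^{-arL^{-2\beta}/2}\,r^{-1+\gamma/(2\beta)} .
\]

Consider the centered quadratic expression
\[
G_t[m,n]=V^m_t\cdot\n(V^n_t\cdot\n\theta)
-\IE\big[V^m_t\cdot\n(V^n_t\cdot\n\theta)\big].
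\]
It satisfies, for $j=0,1$ and $r\ge0$,
\begin{equation}\label{quad}
\|G[m,n]\|_{2,j}\le C|m|_j|n|_{j+1},\qquad
\IE_tG_{t+\ep^2r}[m,n]=G_t[e^{-r\lambda}m,e^{-r\lambda}n].
\end{equation}
The bound follows from \eqref{lin} and the Cauchy--Schwarz inequality. By
(A1) and (A2) the two sides of the identity differ by a nonrandom
function, which vanishes because both sides are centered.

\begin{prop}\label{average}
As $\ep\to0$,
\[
\IE\sup_{t\le t_0}\Big|\int_0^t\lan T^\ep_s,G_s[1,\lambda^{-1}]\ran\,ds\Big|\to0 .
\]
\end{prop}

\begin{proof}
Let $n=\lambda^{-1}\mathbf 1_{\rho\le N}$ with $N\ge1$. By \eqref{four}
and \eqref{quad}, $\|G[1,\lambda^{-1}-n]\|_{2,0}\le CN^{-\gamma}$, so
this part contributes at most $CN^{-\gamma}$.

Apply Proposition~\ref{ibp} to the remaining part $g=G[1,n]$. Since
$|n|_2\le(1+N)|n|_1\le CN\Lambda$, \eqref{four} and \eqref{quad} give
\[
\|g\|_{2,0}\le C\Lambda,\qquad
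\|\tg\|_{2,1}\le C\ep^2\int_0^\infty|e^{-r\lambda}|_1\,|n|_2\,dr
\le CN\ep^2\Lambda^2 .
\]
Thus $B_2\le CN\ep^2\Lambda^2$. By \eqref{max} and \eqref{dot}, each of
the three terms on the right of \eqref{parts} has expected supremum at
most $CN\ep\Lambda^2$ in absolute value. The quantity in the statement is
therefore at most $C(N^{-\gamma}+N\ep\Lambda^2)$. Let $\ep\to0$ and then
$N\to\infty$.
\end{proof}

\begin{prop}\label{decomp}
We have $Y^\theta(T^\ep)=Z+R$, where $Z$ and
$Z_t^2-\int_0^tQ^\ep_\theta(T^\ep_s)\,ds$ are right continuous
martingales starting at $0$, and, as $\ep\to0$,
\[
\IE\sup_{t\le t_0}|R_t|\to0,\qquad
\IE\sup_{t\le t_0}|R_t-R_{t-}|^2\to0 .
\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{ibp} to $g=v\cdot\n\theta$. By (A1),
$\tg=w\cdot\n\theta$ with $w=\ep V^{1/\lambda}$. By \eqref{lin} and
\eqref{four}, $\|g\|_{4,0}\le C/\ep$ and $\|\tg\|_{4,1}\le C\ep\Lambda$.
Hence \eqref{max} gives
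\begin{equation}\label{small}
\IE\sup_{t\le t_0}\|\tg_t\|_2^4\le C\ep^2\Lambda^4\to0 .
\end{equation}
Since $\mu(dk)k=0$, we have $\IE[(v_t\cdot\n)w_t]=0$, and so
\[
v_t\cdot\n\tg_t=\Gamma^\ep(x,x):\n^2\theta+G_t[1,\lambda^{-1}].
\]
Insert \eqref{parts} into
\[
\lan T^\ep_t-T_0,\theta\ran=\frac\tk2\int_0^t\lan T^\ep_s,\Delta\theta\ran\,ds
-\int_0^t\lan T^\ep_s,g_s\ran\,ds,
\]
and use \eqref{weak} with $\phi=\tg_s$. This gives
$Y^\theta(T^\ep)=Z+R$ with $Z_t=-\int_0^t\lan T^\ep_s,dM_s\ran$ and
\begin{align*}
R_t={}&\lan T^\ep_s,\tg_s\ran\Big|_0^t
+\frac\tk2\int_0^t\lan\n T^\ep_s,\n\tg_s\ran\,ds\\
&+\int_0^t\lan T^\ep_s,G_s[1,\lambda^{-1}]\ran\,ds
+\int_0^t\lan T^\ep_s,(\cL^\ep-\cL)\theta\ran\,ds .
\end{align*}
The first term is the only one that can jump, and \eqref{small} controls
it. By \eqref{apriori}, the second contributes at most
$C\sqrt{\tk}\,\ep\Lambda$ to $\IE\sup|R|$. The third tends to zero by
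Proposition~\ref{average}, and the fourth by \eqref{use}.

It remains to compute the bracket of $Z$. Keep $\ep$ fixed and let
$h\to0$. We have
\[
M_{s+h}-M_s=(w_{s+h}-\IE_sw_{s+h})\cdot\n\theta
+\int_s^{s+h}(g_r-\IE_sg_r)\,dr,
\]
and the integral is $O(h)$ in $L^2(\IP;L^2)$. By (A2), the conditional
covariance of $w_{s+h}(x)$ and $w_{s+h}(y)$ equals its expectation. By
(A1), this is
\[
\ep^2\int e_x\overline{e_y}\,\big(1-e^{-2h\lambda/\ep^2}\big)\lambda^{-2}\,d\mu_{K,L}
=2h\,\Gamma^\ep(x,y)+O(h^2).
\]
Therefore
$\IE_s\lan T^\ep_s,M_{s+h}-M_s\ran^2=hQ^\ep_\theta(T^\ep_s)+O(h^{3/2})$
in $L^1(\IP)$, uniformly in $s$. Summing over a partition of $[s,t]$ and
refining it, we obtain
$\IE_s(Z_t-Z_s)^2=\IE_s\int_s^tQ^\ep_\theta(T^\ep_r)\,dr$.
\end{proof}

Aldous's criterion \cite{Al} says that a uniformly bounded sequence of
real processes $X^i$ is tight in the Skorohod space if
$X^i_{\tau_i+h_i}-X^i_{\tau_i}\to0$ in probability for all uniformly
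bounded stopping times $\tau_i$ and all constants $h_i\downarrow0$. Since
$Q^\ep_\theta\le C$ on $\cX$, Proposition~\ref{decomp} gives, for
stopping times $\tau\le t_0-h$,
\[
\IE|\lan T^\ep_{\tau+h}-T^\ep_\tau,\theta\ran|
\le Ch+C\sqrt h+2\,\IE\sup_{t\le t_0}|R_t| .
\]
So $\lan T^\ep,\theta\ran$ is tight along any sequence $\ep\to0$. The
paths are continuous, so it is tight in $C([0,\infty);\IR)$. A countable
dense family of test functions embeds $\cX$ as a compact subset of
$\IR^{\mathbb N}$. Hence $T^\ep$ is tight in $C([0,\infty);\cX)$.

\subsection{Identification of the limit}

Write $Y_t=Y^\theta_t(T^\ep)$, and let
$\tau=t_0\wedge\inf\{t:|R_t|>1\}$. By Proposition~\ref{decomp},
$\IP(\tau<t_0)\to0$ and
\[
\sup_{t\le\tau}|R_t|\le\min\Big(1,\sup_{t\le t_0}|R_t|\Big)
+\sup_{t\le t_0}|R_t-R_{t-}|\to0\quad\text{in }L^2(\IP).
\]
As $|Y_t|\le C$ for $t\le t_0$, it follows that
\[
Y_t-Z_{t\wedge\tau}=(Y_t-Y_{t\wedge\tau})+R_{t\wedge\tau}\to0
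\quad\text{in }L^2(\IP).
\]
Also $Q^\ep_\theta\to Q_\theta$ uniformly on $\cX$, by \eqref{use}. Let
$s\le t\le t_0$, and let $\Xi$ be a bounded continuous function of the
path on $[0,s]$. Stopping the two martingales of
Proposition~\ref{decomp} at $\tau$, we conclude that
\[
\IE\big[\Xi(T^\ep)(Y_t-Y_s)\big]\to0,\qquad
\IE\Big[\Xi(T^\ep)\Big(Y_t^2-Y_s^2-\int_s^tQ_\theta(T^\ep_r)\,dr\Big)\Big]\to0 .
\]
Both integrands are bounded continuous functions of
$T^\ep\in C([0,\infty);\cX)$. Indeed $\cL\theta\in L^2$, and $Q_\theta$
is continuous on $\cX$ because its kernel is square integrable. Since
$\theta$ and $t_0$ are arbitrary, every limit point of $T^\ep$ solves the
martingale problem. Tightness and Proposition~\ref{unique} complete the
proof.\qed

\section{Proof of Theorem~\ref{thm2}}

The constants in Section~4 do not depend on $L$, and
Propositions~\ref{radial} and~\ref{unique} include the case $L=\infty$.
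So it suffices to check \eqref{use}. Its first part is the hypothesis
$\ep L^{2\gamma}\to0$. Its second part follows from \eqref{nu} by
dominated convergence, since $|e_x(k)e_y(k)|\le C\min(1,|k|^2)$ for $x,y$
in a bounded set.\qed

\end{document}
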